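\documentclass[10pt,aps,prd,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage[T1]{fontenc}
\newcommand{\im}{\mathrm{i}}
\newcommand{\xd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{The vacuum state on closed hypersurfaces in general boundary quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the vacuum wave function of a massive Klein-Gordon field on closed hypersurfaces of a Lorentzian spacetime, which have spacelike, timelike and null points. No separation of variables is used. The spacetime is flat outside a compact set and the exterior of the hypersurface satisfies a convexity condition. We prove that the Wick rotated vacuum operator converges in norm, that its limit has strictly positive real part, and that it obeys an integrated Riccati equation under arbitrary deformations. The result applies to every smooth convex region of Minkowski space whose boundary has positive curvature.
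\end{abstract}

\maketitle

\section{Introduction}

This paper gives a construction of the vacuum state of a massive Klein-Gordon field on the boundary of a compact region of a Lorentzian spacetime. The setting is the general boundary formulation (GBF) \cite{Oe1,Oe2}, which assigns states to hypersurfaces and amplitudes to the regions they enclose. Finite regions are a principal motivation for the GBF, but they bring a specific difficulty. A smooth closed hypersurface in Minkowski space is spacelike in some places and timelike in others. In between it is null, and there the unit normal and the Hamiltonian for normal deformations are singular.

Colosi \cite{Co} showed that the operator in the Gaussian vacuum wave function obeys a Riccati equation and is the logarithmic derivative of a classical solution. He assumed separation of variables and hypersurfaces of constant coordinate, and left open the case of general shapes and local deformations. Colosi and Oeckl \cite{CO1,CO2} later described the vacuum on a general hypersurface as a Lagrangian subspace, selected by Wick rotation. Their formula for the wave function presupposes that this subspace contains a solution with prescribed Dirichlet data, and their examples are separable. Compact regions have been treated in Euclidean signature \cite{CO3,CR,Do}. In Lorentzian signature there are general constructions of states on spacelike Cauchy surfaces, through an operator Riccati equation \cite{GOW}, and in spacetimes with timelike boundary \cite{CS}. Feynman propagators have been obtained as limits in spacetimes without boundary \cite{DS,Va,Ta}. The closest analytic result that allows null boundary points is the limiting absorption principle of Dyatlov, Wang and Zworski \cite{DWZ}. It concerns the interior of a domain in $1+1$ dimensions, under a dynamical assumption. We know of no earlier existence proof for the vacuum operator on a closed hypersurface in four Lorentzian dimensions.

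We give such a proof for an infinite-dimensional class of hypersurfaces and of curved metrics. We also show that the real part of the vacuum operator has no kernel. This differs from the timelike hyperplane and hypercylinder, where it vanishes on the evanescent modes \cite{CO1}.

The proof uses Mourre's differential inequality \cite{Mo}, in its version for weakly positive commutators \cite{BM}. The commutator comes from a multiplier of Morawetz type \cite{Mor}. The idea of deforming the exterior problem all the way up to a convex boundary is borrowed from Sj\"ostrand and Zworski \cite{SZ}. The new ingredient is a multiplier adapted to the null points. It yields a Hardy inequality strong enough to make the Lorentzian limit unique.

Section \ref{sec:cl} describes the geometry and collects uniqueness properties of classical solutions. Section \ref{sec:pi} defines the Wick rotated wave function. The main result is stated in Section \ref{sec:vac}, where the limit is taken and the Riccati equation is derived. Section \ref{sec:can} completes the proof with the Feynman boundary condition and positivity. Examples follow in Section \ref{sec:ex} and a summary in Section \ref{sec:sum}.

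\section{Classical theory}
\label{sec:cl}

Let $g$ be a smooth metric of signature $(+,-,-,-)$ on $\R^4$ that equals the Minkowski metric outside a compact set. We write $\xd v$ for its volume element, $|x|$ for the Euclidean norm, and $|\partial u|^2=\sum_\mu|\partial_\mu u|^2$. Let $M$ be a compact region with smooth boundary $\Sigma$ and exterior $\Omega=\R^4\setminus M$. The action in $\Omega$ of a field of mass $m>0$ is $\frac12B(\phi,\phi)$, where
\be
B(u,v)=\int_\Omega\left(g(\nabla u,\nabla v)-m^2uv\right)\xd v .
\ee
The field equation is $P\phi=0$, with $P=\Box+m^2$. All forms and pairings below are complex bilinear.

We call $\Sigma$ \emph{admissible} if there is a smooth function $b:\overline\Omega\to[0,\infty)$ without critical points such that $\Sigma=\{b=0\}$, $b=\frac12|x|^2+\mathrm{const}$ for large $|x|$, and
\be
\nabla^2b(\xi,\xi)>0\quad\text{for every null vector $\xi\neq0$ with $\xd b(\xi)=0$.}
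\label{eq:adm}
\ee
In words, light rays tangent to a level set of $b$ bend away from the region it encloses. Nothing is required of the metric inside $M$.

Replace $b$ by an increasing convex function of $b$, whose second derivative is large relative to its first on a sufficiently long interval and whose slope is eventually one. By compactness, $\nabla^2b$ is then positive on \emph{all} nonzero null vectors. Finsler's lemma \cite{Fi} says that a quadratic form with this property becomes positive definite after subtracting a multiple of $g$. A partition of unity therefore gives a smooth function $\lambda$ with
\be
\Theta:=\nabla^2b-\lambda g>0,\qquad \lambda=\tfrac12\ \text{ for large }|x| .
\ee
We set
\be
X=\nabla b,\qquad h=g(X,X)=Xb,\qquad a=\tfrac12Xh=\Theta(X,X)+\lambda h .
\label{eq:Xha}
\ee
The null points of $\Sigma$ are the zeros of $h$. There $X$ is tangent to $\Sigma$ and $Xh>0$, so they form a surface of measure zero in $\Sigma$. On $\Sigma$ we use the measure $\xd\sigma=\delta(b)\,\xd v$, which does not degenerate at these points. We write $\Omega_L=\{0<b<L\}$.

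Let $p(\xi)=\xi_0^2-|\underline\xi|^2-m^2$, and let $G_F$ be the Minkowski Feynman propagator, that is, the Fourier multiplier $-1/(p+\im0)$. Fix a smooth function $\chi_\infty$ that equals one for large $|x|$ and is supported in the flat part of $\Omega$. We need three uniqueness properties.

\emph{(U1) A distributional solution of $Pu=0$ in $\Omega$ that vanishes for large $|x|$ is zero.} Let $c$ be the least number with $u=0$ on $\{b>c\}$, and suppose $c>0$. Every null geodesic through a point of $\{b=c\}$ enters $\{b>c\}$. By propagation of singularities \cite[Thm.~26.1.1]{Ho}, $u$ is smooth near that point. H\"ormander's uniqueness theorem \cite[Thm.~28.3.4]{Ho} states that an $H^1_{\rm loc}$ solution vanishing on the side $b>c$ of a strongly pseudoconvex level set vanishes near it. For $P$ this hypothesis is (\ref{eq:adm}); at null points one applies (\ref{eq:adm}) also to $\xi=X$. So $u$ vanishes near the compact set $\{b=c\}$, contradicting the choice of $c$.

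\emph{(U2) If $j$ has compact support and $\hat j=0$ on the mass shell $p=0$, then $G_Fj$ has compact support.} The Feynman, retarded and advanced propagators differ by multipliers that are measures on the mass shell. They therefore agree on $j$, and $G_Fj$ is supported in $J^+(\operatorname{supp}j)\cap J^-(\operatorname{supp}j)$.

\emph{(U3) A solution of $Pu=0$ in $\Omega$ that is square integrable near infinity is zero.} The source $j=P(\chi_\infty u)$ has compact support, and $\hat j/p$ is locally square integrable. Hence $\hat j$ vanishes on the mass shell and $\chi_\infty u=G_Fj$. Now apply (U2) and (U1).

\section{Path integral quantization}
\label{sec:pi}

Following \cite{CO1}, we regard the vacuum on $\Sigma$ as the amplitude of the exterior region, with the behavior at infinity fixed by Wick rotation. In Minkowski space the rotation $t\to e^{-\im\theta}t$ turns $B$ into a positive multiple of $B+\im\tan\theta\,Q$, where $Q$ is the Euclidean action form. In general we put
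\be
B_\eta=B+\im\eta Q,\qquad Q(u,v)=\int_\Omega\left(e^{\mu\nu}\partial_\mu u\,\partial_\nu v+e_0uv\right)\xd v,\qquad\eta>0 .
\ee
Here $e^{\mu\nu}$ is any smooth positive definite symmetric tensor and $e_0$ any smooth positive function, equal to $\delta^{\mu\nu}$ and $m^2$ outside a compact set. We take $\chi_\infty$ to vanish near that set. Let $P_\eta$ be the elliptic operator with $B_\eta(u,v)=-\int vP_\eta u\,\xd v$ for test functions $v$.

We have $\operatorname{Im}B_\eta(u,\bar u)=\eta Q(u,\bar u)$, so the Lax-Milgram lemma applies on $H^1_0(\Omega)$. For $f\in L^2(\Omega)$ it gives a unique $R_\eta f\in H^1_0(\Omega)$ with $B_\eta(R_\eta f,v)=\int fv\,\xd v$ for all $v\in H_0^1(\Omega)$. Likewise, each configuration $\varphi\in H^{1/2}(\Sigma)$ is the boundary value of a unique $U_\eta\in H^1(\Omega)$ with $P_\eta U_\eta=0$.

Formally, shifting the integration variable by $U_\eta$ evaluates the exterior path integral as a constant times $\exp\frac\im2B_\eta(U_\eta,U_\eta)$. We take this as the definition of the Wick rotated vacuum:
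\be
\psi_{\Sigma,\eta}(\varphi)=\mathrm{const}\cdot\exp\left(-\tfrac12\langle\varphi,A_\eta\varphi\rangle\right),\qquad
\langle\varphi,A_\eta\tilde\varphi\rangle=-\im B_\eta(U_\eta,\tilde U_\eta).
\label{eq:A}
\ee
The bracket extends $\int_\Sigma\varphi\tilde\varphi\,\xd\sigma$. The operator $A_\eta$ is symmetric. In (\ref{eq:A}) one may replace $\tilde U_\eta$ by any $H^1$ function with the same boundary value, which gives
\be
\operatorname{Re}\langle\bar\varphi,A_\eta\varphi\rangle=\eta Q(U_\eta,\bar U_\eta).
\label{eq:ReA}
\ee
Put $g_\eta^{\mu\nu}=g^{\mu\nu}+\im\eta e^{\mu\nu}$ and $X_\eta u=g_\eta^{\mu\nu}\partial_\mu b\,\partial_\nu u$. Green's formula shows that
\be
A_\eta\varphi=\im\,X_\eta U_\eta\big|_\Sigma .
\label{eq:DN}
\ee
This is the operator version of the logarithmic derivative of \cite{Co}.

For $\varphi\in H^{3/2}(\Sigma)$ choose, linearly and boundedly, an extension $\Phi\in H^2(\Omega)$ supported in $\{b\le1\}$. Then
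\be
U_\eta=\Phi+R_\eta P_\eta\Phi,\qquad
\langle\varphi,A_\eta\tilde\varphi\rangle=-\im B_\eta(\Phi,\tilde\Phi)+\im\int_\Omega(P_\eta\tilde\Phi)\,R_\eta P_\eta\Phi\,\xd v .
\label{eq:AR}
\ee
The Lax-Milgram bound on $R_\eta$ grows like $1/\eta$. The whole problem is to control the limit $\eta\to0$.

\section{Vacuum state}
\label{sec:vac}

Our main result is the following. \emph{Let $\Sigma$ be admissible and let $\eta\to0^+$.}
\begin{enumerate}
\item[(i)] \emph{For every $L>0$, the restriction of $R_\eta$ to an operator on $L^2(\Omega_L)$ converges in norm. The limit $R$ does not depend on $Q$.}
\item[(ii)] \emph{$A_\eta$ converges in norm to a bounded symmetric operator $A:H^{3/2}(\Sigma)\to H^{-3/2}(\Sigma)$, independent of $Q$. Thus the vacuum wave function}
\be
\psi_{\Sigma}(\varphi)=\mathrm{const}\cdot\exp\left(-\tfrac12\langle\varphi,A\varphi\rangle\right)
\label{eq:vac}
\ee
\emph{is defined for every $\varphi\in H^{3/2}(\Sigma)$.}
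\item[(iii)] \emph{For such $\varphi$, $U_\eta$ converges in every $L^2(\Omega_L)$ to a solution $U$ of $PU=0$. It obeys the Feynman condition $\chi_\infty U=G_FP(\chi_\infty U)$. It has Cauchy data $(\varphi,-\im A\varphi)$, in the sense that for all $\Psi\in C_c^\infty(\overline\Omega)$}
\be
\int_\Omega U\,P\Psi\,\xd v=-\im\langle A\varphi,\Psi\rangle-\int_\Sigma\varphi\,X\Psi\,\xd\sigma .
\label{eq:green}
\ee
\item[(iv)] \emph{$\operatorname{Re}\langle\bar\varphi,A\varphi\rangle>0$ for every nonzero $\varphi\in H^{3/2}(\Sigma)$.}
\end{enumerate}

We prove (i) and (ii) here, and (iii) and (iv) in Section \ref{sec:can}. The plan is to add to $B_\eta$ a second imaginary term $\im\eps C$, where $C$ is a positive commutator. Positivity lets us take $\eta\to0$ at fixed $\eps$. Since $C$ is a commutator, the extra term changes the result by only $O(\sqrt\eps)$.

In the first three subsections $u,v\in C_c^\infty(\Omega)$, and $\eta\ge0$ is small. The constants implied by $\lesssim$ do not depend on $u$, $v$, $\eta$ or $\eps$.

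\subsection{A positive commutator}

For a real function $k$ consider the operator
\be
D=kX+w,\qquad w=\tfrac12\dv(kX)-\lambda k .
\ee
It satisfies
\be
(Du)v+u(Dv)=\dv(kuvX)-2\lambda kuv .
\label{eq:skew}
\ee
For a bilinear form $E$ write $E'(u,v)=E(Du,v)+E(u,Dv)$, and set $C=B'$. Integration by parts gives
\be
C(u,v)=\int_\Omega\Big[g(\nabla k,\nabla u)Xv+Xu\,g(\nabla k,\nabla v)+2k\Theta(\nabla u,\nabla v)+(2\lambda km^2-\Box w)uv\Big]\xd v .
\label{eq:C}
\ee
This form is real, symmetric and linear in $k$.

On the collar $\{b\le2\}$ define, for a constant $0<\kappa<1$,
\be
r=(b+h^2+\eta^2)^{1/2},\qquad\tau=b+\kappa r^2,\qquad k_0=\sqrt\tau-\sqrt\kappa\,r=\frac{b}{\sqrt\tau+\sqrt\kappa\,r}.
\ee
We choose
\be
k=\chi(b)k_0+\Lambda\vartheta(b).
\ee
Here $\chi$ and $\vartheta$ are smooth with values in $[0,1]$. The function $\chi$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The function $\vartheta$ is nondecreasing, and equals $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$. The norm associated with $C$ is
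\be
\|u\|_\eta^2=\int_{b<2}\left(\frac{|Xu|^2}{r}+\frac br|\partial u|^2+\frac{r\,|u|^2}{(b+\eta^2)^2}\right)\xd v+\int_{b>1}\left(|\partial u|^2+|u|^2\right)\xd v .
\label{eq:norm}
\ee
The weight $r/(b+\eta^2)^2$ is at least $r^{-3}$ and at least $(b+\eta^2)^{-3/2}$. For each $\delta>0$ the norm controls the $H^1$ norm on $\{b>\delta\}$, uniformly in $\eta$.

We claim that, for $\kappa$ small and $\Lambda$ large, there is a compact set $K\subset\Omega$ with
\be
\|u\|_\eta^2\le c_1\,C(u,\bar u)+c_2\|u\|^2_{L^2(K)} ,
\label{eq:pos}
\ee
where $c_1,c_2>0$ do not depend on $\eta$.

To keep track of orders, give $b$ weight two and $h,\eta$ weight one. Let $\cS^d$ consist of the finite sums of products $c(x)\,y(b,h,\eta)$ on the collar. Here $c$ is smooth, and $y$ is smooth away from the origin and weighted homogeneous of degree at least $d$. Elements of $\cS^d$ are $O(r^d)$. Because $g(\nabla b,\nabla b)=h$ has weight one, the chain rule gives
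\be
\partial_\mu:\cS^d\to\cS^{d-2},\qquad X:\cS^d\to\cS^{d-1},\qquad\Box:\cS^d\to\cS^{d-3}.
\label{eq:rules}
\ee
In particular $k\in b\,\cS^{-1}\subset\cS^1$ and $w\in\cS^0$.

First take $k=k_0$ in (\ref{eq:C}), and consider one half of the integrand of $C(u,\bar u)$. Below, $O(\cdot)$ is uniform in $\kappa$, while $O_\kappa(\cdot)$ may depend on it. Since $k_0\le\sqrt\tau$ and $\tau\le2r^2$,
\be
\partial_bk_0=\frac{1+O(\sqrt\kappa)}{2\sqrt\tau},\qquad
|\partial_hk_0|=\frac{\sqrt\kappa\,|h|\,k_0}{r\sqrt\tau}\le\sqrt\kappa\,k_0^{1/2}\tau^{-1/4}.
\ee
We have $g(\nabla k_0,\nabla u)=\partial_bk_0\,Xu+\partial_hk_0\,g(\nabla h,\nabla u)$. So the terms containing derivatives of $u$ are bounded below by
\be
\left(\tfrac12-O(\sqrt\kappa)\right)\tau^{-1/2}|Xu|^2+\left(c-O(\sqrt\kappa)\right)k_0|\partial u|^2,
\label{eq:der}
\ee
where $c>0$ depends only on $\Theta$ and $g$.

The coefficient of $|u|^2$ is $-\frac14\Box Xk_0+O_\kappa(r^{-2})$, by (\ref{eq:rules}). Put $W=\tau^{-3/2}+h^2\tau^{-5/2}$, so that $W\ge\frac13r^{-3}$. From $\nabla\tau=(1+\kappa)X+2\kappa h\nabla h$ we find
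\be
X\tau=(1+\kappa+4\kappa a)h,\qquad g(\nabla h,\nabla\tau)=2a+O(\kappa),\qquad g(\nabla\tau,\nabla\tau)=(1+O(\kappa))h .
\ee
Therefore
\be
\Box X\sqrt\tau=\tfrac12(1+O(\kappa))\,\Box(h\tau^{-1/2})+O_\kappa(r^{-2})
=-a\tau^{-3/2}+\tfrac38h^2\tau^{-5/2}+O(\kappa)W+O_\kappa(r^{-2}).
\ee
Also $\sqrt\kappa\,\Box Xr=O(\sqrt\kappa\,r^{-3})$. The coefficient of $|u|^2$ is thus
\be
\tfrac14a\,\tau^{-3/2}-\tfrac3{32}h^2\tau^{-5/2}+O(\sqrt\kappa)W+O_\kappa(r^{-2}).
\label{eq:pot}
\ee

The negative term is compensated by a Hardy inequality. For real functions $\alpha>0$ and $\beta$, expanding $\int\chi\alpha|Xu-\beta u/\alpha|^2\xd v\ge0$ gives
\be
\int\chi\alpha|Xu|^2\xd v\ge\int\left(-\dv(\chi\beta X)-\chi\beta^2/\alpha\right)|u|^2\xd v .
\label{eq:hardy}
\ee
Take $\alpha=\frac25\tau^{-1/2}$ and $\beta=\frac1{10}h\tau^{-3/2}$. Then
\be
-\dv(\beta X)-\beta^2/\alpha=-\tfrac15a\,\tau^{-3/2}+\tfrac18h^2\tau^{-5/2}+O(\kappa)W+O_\kappa(r^{-2}).
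\ee
The leading terms of this expression and of (\ref{eq:pot}) add up to
\be
\tfrac1{20}a\,\tau^{-3/2}+\tfrac1{32}h^2\tau^{-5/2}\ \ge\ c\,W-O_\kappa(r^{-2}),
\ee
with a new $c>0$ independent of $\kappa$. Here we used (\ref{eq:Xha}) and $|h|\tau^{-3/2}=O_\kappa(r^{-2})$. A fraction $\frac1{10}-O(\sqrt\kappa)$ of $\tau^{-1/2}|Xu|^2$ remains unused in (\ref{eq:der}).

Now fix $\kappa$ so small that all the $O(\sqrt\kappa)$ terms are absorbed. The form (\ref{eq:C}) with $k=\chi k_0$ then controls
\be
\int\chi\left(\frac{|Xu|^2}r+\frac br|\partial u|^2+\frac{|u|^2}{r^3}\right)\xd v,
\label{eq:first}
\ee
up to two errors. One is a multiple of $\int\chi r^{-2}|u|^2\xd v$. The other comes from derivatives of $\chi$ and is a multiple of the squared $H^1$ norm on $\{1<b<2\}$.

To improve the weight, write $b_\eta=b+\eta^2$ and use (\ref{eq:hardy}) with $\alpha=1/r$ and $\beta=h/(2rb_\eta)$. Since $Xr$ is bounded and $h^2=r^2-b_\eta$,
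\be
-\dv(\beta X)-\beta^2/\alpha=\frac{r}{4b_\eta^2}+O\Big(\frac1{rb_\eta}\Big)\ge\frac r{8b_\eta^2}-O(r^{-3}).
\ee
So $r^{-3}$ can be replaced by $r/b_\eta^2$ in (\ref{eq:first}). As $r^{-2}\le b_\eta^{1/2}\,r/b_\eta^2$, the first error is absorbed where $b$ and $\eta$ are small. What remains of it is an integral over a compact subset of $\Omega$.

Finally take $k=\vartheta(b)$ in (\ref{eq:C}). The derivative terms are $2\vartheta'|Xu|^2+2\vartheta\,\Theta(\nabla u,\nabla\bar u)$. The coefficient of $|u|^2$ vanishes near $\Sigma$ and equals $m^2$ for large $|x|$. This form therefore controls the squared $H^1$ norm on $\{b>1\}$, up to an $L^2$ term on a compact subset of $\Omega$. Taking $\Lambda$ large absorbs the second error and proves (\ref{eq:pos}).

\subsection{Upper bounds}

We next show that
\be
|C(u,v)|+|C'(u,v)|\lesssim\|u\|_\eta\|v\|_\eta,\qquad\|Du\|_{L^2(\Omega_L)}\lesssim\|u\|_\eta,
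\label{eq:up1}
\ee
and, for $\eta>0$,
\be
|Q'(u,u)|\lesssim\|u\|_{H^1}^2+\eta^{-1/2}\|u\|_{H^1}\|u\|_\eta .
\label{eq:up2}
\ee

The form $C$ is a finite sum of terms $\int c\,E_1u\,E_2v\,\xd v$. In the collar these are of four types, up to exchanging $E_1$ and $E_2$:
\be
\begin{array}{c|cccc}
(E_1,E_2)&(X,X)&(X,\partial_\mu)&(\partial_\mu,\partial_\nu)&(1,1)\\ \hline
c&\cS^{-1}&b\,\cS^{-2}&b\,\cS^{-1}&\cS^{-3}
\end{array}
\label{eq:types}
\ee
Give the operators $X$, $\partial_\mu$ and $1$ the weights $r^{-1/2}$, $(b/r)^{1/2}$ and $r^{-3/2}$. Since $b\le r^2$, each coefficient is bounded by a constant times the product of the two weights. This gives the bound on $C$ in the collar.

By (\ref{eq:skew}), applying the prime to such a term gives
\be
\int\Big(c\,[E_1,D]u\,E_2v+c\,E_1u\,[E_2,D]v-(kXc+2\lambda kc)\,E_1u\,E_2v\Big)\xd v .
\label{eq:prime}
\ee
The vector field $kX$ preserves $\cS^d$ and $b\,\cS^d$. Moreover
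\be
\begin{aligned}
|[X,D]u|&=|(Xk)Xu+(Xw)u|\lesssim|Xu|+r^{-1}|u|,\\
|[\partial_\mu,D]u|&=|(\partial_\mu k)Xu+k[\partial_\mu,X]u+(\partial_\mu w)u|\lesssim r^{-1}|Xu|+|\partial u|+r^{-2}|u| .
\end{aligned}
\label{eq:comm}
\ee
Multiply the first line by $r^{-1/2}$ and the second by $(b/r)^{1/2}$. Both right sides are then bounded by the square root of the integrand in (\ref{eq:norm}), which gives the bound on $C'$ in the collar.

Outside the collar only the last two types occur. For large $|x|$ their coefficients and $w$ are constant, and $kX$ is linear. So $C$ and $C'$ are bounded there by the $H^1$ norms. The bound on $Du$ holds because $k$ and $w$ are bounded. Inequality (\ref{eq:up2}) follows from (\ref{eq:prime}), the second line of (\ref{eq:comm}), and $r\ge\eta$.

\subsection{An a priori estimate}

For every $\gamma>0$ there are $\zeta\in C_c^\infty(\Omega)$ and $c_\gamma$ such that
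\be
\|u\|_{L^2(K)}\le\gamma\|u\|_\eta+c_\gamma\|\zeta Pu\|_{H^{-1}} .
\label{eq:cpt}
\ee
Suppose not, and take cutoffs $\zeta_n$ exhausting $\Omega$. There are then $u_n$ and $\eta_n$ with $\|u_n\|_{L^2(K)}=1$, $\|u_n\|_{\eta_n}\le1/\gamma$ and $\|\zeta_nPu_n\|_{H^{-1}}\to0$. A subsequence converges weakly in $H^1(\{b>\delta\})$ for each $\delta>0$, and strongly in $L^2(K)$. Its limit is a nonzero solution of $Pu=0$ that is square integrable near infinity. This contradicts (U3).

Now set
\be
B_{\eta,\eps}=B+\im\eta Q+\im\eps C,
\ee
and let $\ell$ be the distribution $B_{\eta,\eps}(u,\cdot)$. On the support of $\zeta$ the coefficients of $Q$ and $C$ are uniformly bounded. Hence $\|\zeta Pu\|_{H^{-1}}\lesssim\|\zeta\ell\|_{H^{-1}}+(\eta+\eps)\|u\|_\eta$. Insert this and (\ref{eq:cpt}) into (\ref{eq:pos}). Choose first $\gamma$ and then $\eta_0,\eps_0$ small, and use $\operatorname{Im}\ell(\bar u)=\eta Q(u,\bar u)+\eps C(u,\bar u)$. For $0\le\eta\le\eta_0$ and $0\le\eps\le\eps_0$ we obtain
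\be
\eta\|u\|_{H^1}^2+\eps\|u\|_\eta^2\lesssim|\ell(\bar u)|+\eps\|\zeta\ell\|_{H^{-1}}^2 .
\label{eq:apriori}
\ee

For $\eta>0$ all coefficients are smooth up to $\Sigma$, and the estimates obtained so far extend by density to $H^1_0(\Omega)$. For $\eta=0$ they extend to $H^1$ functions that vanish near $\Sigma$.

For $\eta>0$, (\ref{eq:apriori}) shows that $B_{\eta,\eps}:H^1_0\to H^{-1}$ is bounded below. Being symmetric, it is invertible. We call its inverse $R_{\eta,\eps}$, so that $R_{\eta,0}=R_\eta$. For $f\in L^2(\Omega_L)$, extended by zero, (\ref{eq:apriori}) also gives
\be
\|R_{\eta,\eps}f\|_\eta\lesssim\eps^{-1}\|f\|_{L^2}.
\label{eq:crude}
\ee

\subsection{The Lorentzian limit}

\subsubsection{Dependence on $\eps$}

Fix $\eta>0$ and a real $f\in L^2(\Omega_L)$ of norm one. Put $u=R_{\eta,\eps}f$ and $F(\eps)=\int fu\,\xd v$. Then $\xd F/\xd\eps=-\im C(u,u)$. Since $\ell(\bar u)=\overline{F}$, estimate (\ref{eq:apriori}) gives
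\be
\eta\|u\|_{H^1}^2+\eps\|u\|_\eta^2\lesssim1+|F| .
\label{eq:quad}
\ee

The vector field $kX$ is smooth, vanishes on $\Sigma$ and is linear at infinity. So $T_s=e^{sD}$, which is its flow multiplied by a smooth factor, is a strongly continuous group on $H^1_0(\Omega)$. The number $F$ does not change if we replace the form by $B_{\eta,\eps}(T_s\cdot,T_s\cdot)$ and the source by $v\mapsto\int fT_sv\,\xd v$.

The transformed form has coefficients that are smooth in $(s,x)$ and independent of $x$ at infinity. It is therefore differentiable in $s$ in operator norm. The transformed source is differentiable in $H^{-1}$, because $v\mapsto\int fDv\,\xd v$ is bounded on $H^1_0$. Differentiating at $s=0$ gives
\be
C(u,u)=2\int fDu\,\xd v-\im\eta Q'(u,u)-\im\eps C'(u,u).
\ee
By (\ref{eq:up1}), (\ref{eq:up2}) and (\ref{eq:quad}),
\be
\left|\frac{\xd F}{\xd\eps}\right|\lesssim\|u\|_\eta+\eta\|u\|_{H^1}^2+\eta^{1/2}\|u\|_{H^1}\|u\|_\eta+\eps\|u\|_\eta^2\lesssim\eps^{-1/2}(1+|F|).
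\ee
By (\ref{eq:crude}), $F(\eps_0)$ is bounded uniformly in $\eta$. Gronwall's inequality then bounds $F$ uniformly on $[0,\eps_0]$, and so $|F(\eps)-F(0)|\lesssim\sqrt\eps$. The operators are symmetric, so polarization yields
\be
\|R_{\eta,\eps}-R_\eta\|_{L^2(\Omega_L)\to L^2(\Omega_L)}\lesssim\sqrt\eps\qquad\text{uniformly in }\eta .
\label{eq:sqrt}
\ee

\subsubsection{Uniqueness at $\eta=0$}

Fix $\eps>0$. Suppose that $u\in H^1_{\rm loc}(\Omega)$ has $\|u\|_0<\infty$ and that $B_{0,\eps}(u,v)=0$ for all $v\in C_c^\infty(\Omega)$. We show that $u=0$. This step needs the weight $r/b^2$ in (\ref{eq:norm}).

Let $\chi_\delta=1-\chi(b/\delta)$, and let $v\in H^1$ vanish near $\Sigma$. Then
\be
B_{0,\eps}(\chi_\delta u,v)=B_{0,\eps}(\chi_\delta u,v)-B_{0,\eps}(u,\chi_\delta v),
\ee
and the right side is an integral over the layer $\delta<b<2\delta$. The contribution of $B$ is
\be
\int\frac{\xd\chi_\delta}{\xd b}\,(u\,Xv-v\,Xu)\,\xd v,\qquad\left|\frac{\xd\chi_\delta}{\xd b}\right|\lesssim\frac1b=\frac{\sqrt r}{b}\cdot\frac1{\sqrt r}.
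\ee
A term of type (\ref{eq:types}) contributes $\int c\,(u\,[E_1,\chi_\delta]\,E_2v-v\,[E_2,\chi_\delta]\,E_1u)\,\xd v$, and
\be
r^{-1/2}|X\chi_\delta|+(b/r)^{1/2}|\partial\chi_\delta|\lesssim\sqrt r/b .
\ee
Hence $|B_{0,\eps}(\chi_\delta u,v)|\lesssim n_\delta\|v\|_0$, where $n_\delta^2$ is the part of $\|u\|_0^2$ coming from the layer. Note that $n_\delta\to0$ as $\delta\to0$.

Apply (\ref{eq:apriori}) to $\chi_\delta u$. Its last term vanishes for small $\delta$, since then $\chi_\delta=1$ near the support of $\zeta$. We find $\eps\|\chi_\delta u\|_0\lesssim n_\delta\to0$, so $u=0$.

\subsubsection{Convergence}

Keep $\eps>0$ fixed. Let $\eta_n\to0$, and let $f_n\to f$ weakly in $L^2(\Omega_L)$. By (\ref{eq:crude}) the functions $u_n=R_{\eta_n,\eps}f_n$ have bounded norms $\|u_n\|_{\eta_n}$. A subsequence converges weakly in $H^1(\{b>\delta\})$ for every $\delta>0$. It converges strongly in $L^2(\Omega_L)$, by Rellich's theorem and the bound
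\be
\int_{b<\delta}|u_n|^2\xd v\le(\delta+\eta_n^2)^{3/2}\|u_n\|_{\eta_n}^2 .
\ee
On $\{b>\delta\}$ the coefficients of the forms and of the norms converge uniformly. So the limit $u$ has $\|u\|_0<\infty$ and solves $B_{0,\eps}(u,v)=\int fv\,\xd v$ for all test functions $v$. By uniqueness, the whole sequence converges, and $u$ depends neither on the sequence nor on $Q$.

It follows that $R_{\eta,\eps}$ is Cauchy in operator norm as $\eta\to0$. Otherwise there would be $\eta_n,\tilde\eta_n\to0$ and weakly convergent unit vectors $f_n$ for which $R_{\eta_n,\eps}f_n$ and $R_{\tilde\eta_n,\eps}f_n$ stay a fixed distance apart, although they have the same limit. Together with (\ref{eq:sqrt}) this proves (i).

Since $P_\eta\to P$ in norm from $H^2$ to $L^2$, formula (\ref{eq:AR}) now proves (ii) and the convergence of $U_\eta$. Explicitly,
\be
\langle\varphi,A\tilde\varphi\rangle=-\im B(\Phi,\tilde\Phi)+\im\int_\Omega(P\tilde\Phi)\,R\,P\Phi\,\xd v .
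\label{eq:Asol}
\ee

\subsection{The Riccati equation}

Let $\Sigma_s=\{b_s=0\}$, $0\le s\le1$, be any smooth family of closed hypersurfaces, with $\xd b_s\ne0$ on $\Sigma_s$ and exteriors $\{b_s>0\}$. The deformation is described by the arbitrary function $N=-\partial_sb_s$. Fix $\Phi\in C_c^\infty(\R^4)$ and put $\varphi_s=\Phi|_{\Sigma_s}$. Let $\mathcal L_\eta(u)$ be the integrand of $B_\eta(u,u)$, with $e^{\mu\nu}$ and $e_0$ defined on all of $\R^4$. Put $h_\eta=X_\eta b_s$. For $\eta>0$ this never vanishes on $\Sigma_s$, since its imaginary part is positive.

The following computation is Hadamard's variational formula, used in the Euclidean theory in \cite{Do}. Pulling the elliptic problem back to a fixed domain shows that $U_\eta$ depends smoothly on $s$. It is also smooth up to the boundary, and equals $\Phi$ there. So on $\Sigma_s$ we have, for some function $z$,
\be
\xd U_\eta=\xd\Phi+z\,\xd b_s,\qquad\partial_sU_\eta=-zN,\qquad X_\eta U_\eta=X_\eta\Phi+zh_\eta .
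\ee
Varying both the domain and the solution gives
\be
\frac{\xd}{\xd s}B_\eta(U_\eta,U_\eta)=\int_{\Sigma_s}N\left(2z\,X_\eta U_\eta-\mathcal L_\eta(U_\eta)\right)\xd\sigma=\int_{\Sigma_s}N\left(z^2h_\eta-\mathcal L_\eta(\Phi)\right)\xd\sigma .
\ee
Eliminating $z$ with (\ref{eq:DN}) yields
\be
\im\frac{\xd}{\xd s}\langle\varphi_s,A_{\eta,s}\varphi_s\rangle=\int_{\Sigma_s}N\left[\frac{(\im A_{\eta,s}\varphi_s+X_\eta\Phi)^2}{h_\eta}-\mathcal L_\eta(\Phi)\right]\xd\sigma .
\label{eq:ric}
\ee
For comparison, put formally $\eta=0$ and $b_s=t-s$ in Minkowski space, with $\Phi$ independent of time. Then (\ref{eq:ric}) reads $\im\,\xd A/\xd s=\omega^2-A^2$, where $\omega^2=m^2-\Delta$. This is the Riccati equation of \cite{Co}, with the opposite orientation.

On a closed hypersurface the denominator vanishes at the null points as $\eta\to0$. Nevertheless, if $\Sigma_0$ and $\Sigma_1$ are admissible, (ii) shows that the following limit exists and is independent of $Q$:
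\be
\im\langle\varphi_1,A_1\varphi_1\rangle-\im\langle\varphi_0,A_0\varphi_0\rangle
=\lim_{\eta\to0^+}\int_0^1\xd s\int_{\Sigma_s}N\left[\frac{(\im A_{\eta,s}\varphi_s+X_\eta\Phi)^2}{h_\eta}-\mathcal L_\eta(\Phi)\right]\xd\sigma .
\label{eq:ricint}
\ee
This is the Lorentzian Riccati equation. The intermediate hypersurfaces need not be admissible, and they need not form a foliation.

As in the scalar case, one solution generates others. Let $O$ be a bounded open set whose closure stays outside all the $\Sigma_s$. Let $Z$ be a bounded operator on $L^2(O)$ with $Z^t=Z$ and $\operatorname{Re}Z\ge c>0$. Adding $\im\int_OuZ^{-1}v\,\xd v$ to $B_\eta$ does not affect the derivation of (\ref{eq:ric}). Write $\Pi_\eta\varphi=U_\eta|_O$. The new stationary field is $U_\eta-\im R_\eta y$, where $(Z+\im R_\eta)y=\Pi_\eta\varphi$ in $L^2(O)$. The new vacuum operator is therefore
\be
A^Z_\eta=A_\eta+\Pi_\eta^t\,(Z+\im R_\eta)^{-1}\,\Pi_\eta .
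\ee
Since $\operatorname{Re}(\im R_\eta)\ge0$, the inverse has norm at most $1/c$. By (i), $A_\eta^Z$ also converges in norm on admissible hypersurfaces. The operator $Z$ plays the role of the integration constant in \cite{Co}.

\section{Canonical treatment}
\label{sec:can}

We now relate $A$ to the splitting into positive and negative frequencies, and prove (iii) and (iv).

For $\Psi\in C_c^\infty(\overline\Omega)$, Green's formula and (\ref{eq:A}) give
\be
\im\langle A_\eta\varphi,\Psi\rangle=B_\eta(U_\eta,\Psi)=-\int_\Omega U_\eta P_\eta\Psi\,\xd v-\int_\Sigma\varphi\,X_\eta\Psi\,\xd\sigma .
\ee
Letting $\eta\to0$ proves (\ref{eq:green}), and in particular $PU=0$ in $\Omega$.

The sources $j_\eta=P_\eta(\chi_\infty U_\eta)=[P_\eta,\chi_\infty]U_\eta$ are supported in a fixed compact set. They converge in $H^{-1}$ to $j=P(\chi_\infty U)$. With $q=\xi_0^2+|\underline\xi|^2+m^2$ we have
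\be
\widehat{\chi_\infty U_\eta}=-\frac{\hat j_\eta}{p+\im\eta q}.
\ee
The multiplier is the usual Wick rotated propagator, which tends to $G_F$ as a distribution. Hence $\chi_\infty U=G_Fj$. So $U$ has positive frequency in the far future and negative frequency in the far past. This completes the proof of (iii).

By (\ref{eq:ReA}) and Plancherel's formula,
\be
\operatorname{Re}\langle\bar\varphi,A_\eta\varphi\rangle\gtrsim\eta\|\chi_\infty U_\eta\|_{H^1}^2\gtrsim\int\frac{\eta q\,|\hat j_\eta|^2}{p^2+\eta^2q^2}\,\xd^4\xi .
\ee
Now $\hat j_\eta\to\hat j$ locally uniformly, and $\eta q/(p^2+\eta^2q^2)\to\pi\delta(p)$ locally as measures. Therefore
\be
\operatorname{Re}\langle\bar\varphi,A\varphi\rangle\gtrsim\int\delta(p)\,|\hat j|^2\,\xd^4\xi .
\ee
Suppose that the left side is zero. Then $U$ vanishes near infinity by (U2), and in all of $\Omega$ by (U1). Take $\Psi=b\tilde\Psi$ in (\ref{eq:green}), with $\tilde\Psi\in C_c^\infty(\overline\Omega)$ arbitrary. This gives $h\varphi=0$ on $\Sigma$. Since $h\ne0$ almost everywhere, $\varphi=0$. This proves (iv).

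For $f\in H^{3/2}(\Sigma)$ we can now define annihilation and creation operators on wave functions,
\be
\mathsf a(f)=\Big\langle f,\frac{\delta}{\delta\varphi}\Big\rangle+\langle Af,\varphi\rangle,\qquad
\mathsf a^\dagger(f)=-\Big\langle\bar f,\frac{\delta}{\delta\varphi}\Big\rangle+\langle\overline{Af},\varphi\rangle .
\ee
The symmetry of $A$ gives
\be
\mathsf a(f)\psi_\Sigma=0,\qquad[\mathsf a(f),\mathsf a(\tilde f)]=0,\qquad[\mathsf a(f),\mathsf a^\dagger(f)]=2\operatorname{Re}\langle\bar f,Af\rangle .
\ee
By (iv) the last expression is a positive definite inner product. Every nonzero configuration thus creates a one-particle state of positive norm, and (\ref{eq:vac}) is the vacuum of an ordinary Fock space. In the language of \cite{CO1}, the inner product is positive definite on the exterior solutions with data $(\varphi,-\im A\varphi)$. There is no null sector of evanescent modes among them.

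\section{Examples}
\label{sec:ex}

\subsection{Convex regions in Minkowski space}

Let $M$ be convex, with a smooth boundary whose Euclidean principal curvatures are positive. Let $H$ be its support function on the unit sphere. Consider the convex bodies with support functions $\chi(s)H+cs$, for $s\ge0$. For large $c$ these functions have positive derivative in $s$. The boundaries have positive curvature, foliate $\overline\Omega$, and are round spheres for $s\ge2$. A suitable increasing function of $s$ is therefore a function $b$ satisfying (\ref{eq:adm}), and statements (i)--(iv) hold. The simplest case is the sphere $t^2+|\underline x|^2=\rho^2$, which is null where $|t|=|\underline x|$.

\subsection{Curved spacetimes}

Condition (\ref{eq:adm}) is stable under $C^1$-small changes of the metric in a fixed compact set. It is also conformally invariant, because a conformal change of $\nabla^2b(\xi,\xi)$ consists of terms containing $g(\xi,\xi)$ or $\xd b(\xi)$.

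The hypersurfaces of the previous example therefore remain admissible for every metric $e^{2\omega}\tilde g$. Here $\tilde g$ is such a small perturbation of the Minkowski metric, and $\omega$ is any smooth function of compact support, however large. These metrics have in general no symmetries. They can contain any compact part of a spatially flat cosmological spacetime, including the de Sitter chart used in \cite{Co}. The resulting vacuum is the one selected by the flat region at infinity.

\subsection{A region with a cavity}

Some assumption on the exterior is needed. In Minkowski space consider the solution
\be
u_0=(1+c)\cos mt-\frac{\sinh m|\underline x|}{m|\underline x|}.
\ee
It has a nondegenerate maximum of height $c$ at the origin. For small $c>0$, the component $V$ of $\{u_0>0\}$ containing the origin is convex, and its boundary is smooth with positive curvature. Let $M$ be a large closed ball with $V$ removed, so that $V\subset\Omega$.

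Restrict $u_0$ to $V$ and extend it by zero. Then $u_0\in H_0^1(\Omega)$, and $B(u_0,v)=0$ for all $v\in H^1_0(\Omega)$. The conormal derivative of $u_0$ is nonzero at the non-null points of $\partial V$. So there is a smooth real $\varphi$ for which $\gamma:=B(\Phi,u_0)\neq0$. The equation $B_\eta(U_\eta,u_0)=0$ becomes $\gamma+\im\eta Q(U_\eta,u_0)=0$. By (\ref{eq:ReA}) and the Cauchy-Schwarz inequality,
\be
\operatorname{Re}\langle\varphi,A_\eta\varphi\rangle\ge\frac{\gamma^2}{\eta\,Q(u_0,u_0)}\longrightarrow\infty .
\ee
The two sides of $\partial V$ thus behave differently. The Wick rotated action of its interior diverges, while that of its exterior converges by the first example.

\section{Summary}
\label{sec:sum}

We have constructed the Gaussian vacuum wave function on admissible closed hypersurfaces of a Lorentzian spacetime, without symmetry or separation of variables and including the points where the signature changes. The vacuum operator is given by (\ref{eq:Asol}). It does not depend on how the Wick rotation is performed in a compact set, it has strictly positive real part, and it satisfies (\ref{eq:ricint}) under arbitrary deformations between admissible hypersurfaces.

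The result has three limitations. The metric must be flat outside a compact set, and the convexity condition is sufficient but is not claimed to be necessary. The Lorentzian Riccati equation is obtained in integrated form, as a limit; a pointwise version would require more regularity of $A\varphi$ than we have proved. Finally, we have given an infinite-dimensional family of its solutions, but not a classification of all of them.

\end{document}
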